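\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Quaternion Bernoulli equations]
{A short proof of the global structure of quaternion Bernoulli equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of X.~Zhang's theorem on the global
structure of the quaternion equation $\dot q=a(cq-q^n)$ with $c$ real.
It rests on the fact that $|cq^{1-n}-1|$ is an exponential function of
time. The invariant tori are obtained directly, as products of a plane
closed curve and a circle, without any theory of integrability. The same
description shows that for every $n\ge3$ infinitely many tori carry
periodic orbits and infinitely many carry dense orbits, which Zhang had
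obtained for $n=3$.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{s1}

A differential equation in one quaternion variable is a real system of
dimension four. The substitutions that solve its complex analogue
usually fail, because $q$ need not commute with $\dot q$.

Periodic solutions of such equations were studied by Campos and Mawhin
\cite{CM} and by Wilczy\'nski \cite{Wi}. Gasull, Llibre and Zhang
\cite{GLZ} described the homogeneous equation $\dot q=aq^n$. Zhang
\cite{Zh} then treated the Bernoulli equation
\begin{equation}\label{e1}
\dot q=a(cq-q^n),\qquad q\in\HH,
\end{equation}
where $n\ge2$, $a\in\HH\setminus\{0\}$ and $c\in\R\setminus\{0\}$. Its
singularities are the origin and the solutions of $q^{n-1}=c$, which we
call the \emph{roots}. Put
\[
P=\{q^{n-1}+\overline q^{\,n-1}=c\},
\]
and call the connected components of $\HH\setminus P$ the
\emph{regions}. Our aim is a short proof of Zhang's main result
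\cite[Theorem 1]{Zh}.

\begin{theorem}\label{t1}
Equation \eqref{e1} has the following properties.
\begin{itemize}
\item[$(a)$] Let $a$ be real.
\begin{itemize}
\item[$(a_1)$] The planes containing the real axis are invariant and
cover $\HH$.
\item[$(a_2)$] Each of them contains $n$ singularities: the origin and
$n-1$ roots on the circle $|q|=|c|^{1/(n-1)}$. In the plane, exactly
$n-1$ orbits join the origin to infinity, and exactly one joins each root
to infinity. Every other nonconstant orbit joins the origin to a root.
\end{itemize}

\item[$(b)$] Let $a$ be neither real nor purely imaginary.
\begin{itemize}
\item[$(b_1)$] The orbit through any point of $P$ is heteroclinic between
the origin and a root. These lie in the two regions that meet at that
point.
\item[$(b_2)$] Every region contains an orbit joining a singularity to
infinity.
\end{itemize}

\item[$(c)$] Let $a$ be purely imaginary.
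\begin{itemize}
\item[$(c_1)$] $P$ is invariant and has no singularities. Each of its
orbits lies in a two--dimensional invariant algebraic variety.
\item[$(c_2)$] $\HH\setminus P$ is covered by an invariant plane $\Pi$,
two invariant algebraic surfaces $Z$ and $\Sigma$, and a family of
invariant $2$--tori, as follows.
\begin{itemize}
\item[--] $\Pi$ consists of $n$ isochronous centers, their period annuli,
and $n-1$ separatrices which tend to infinity at both ends.
\item[--] $Z$ is a finite, possibly empty, union of spheres of
singularities.
\item[--] $\Sigma$ consists of periodic orbits and singularities, and has
a center at the origin.
\item[--] Each point outside $P\cup\Pi\cup Z\cup\Sigma$ lies on exactly
one torus of the family. The tori disjoint from $\Sigma$ are analytic,
and their union has full Lebesgue measure in $\HH$.
\end{itemize}
\end{itemize}
\end{itemize}
\end{theorem}

The wording differs from that of \cite{Zh} in three places. First, the
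number of separatrices in $\Pi$ is printed there as $n$; the correct
number is $n-1$. Second, $\Sigma$ is said there to contain finitely many
heteroclinic orbits; we show that it contains none. Third, we spell out
the word ``foliated'', which cannot mean a partition. The planes in
$(a_1)$ share a line, and some tori in $(c_2)$ may have to meet $\Sigma$,
as the appendix shows. Those that do are understood as topological tori.

Our proof also gives access to the motion on the tori.

\begin{theorem}\label{t2}
The tori of Theorem $\ref{t1}(c_2)$ have the following properties.
\begin{itemize}
\item[$(a)$] If $n=2$, every orbit on every torus is periodic.
\item[$(b)$] If $n\ge3$, there are infinitely many tori on which all
orbits are periodic, and infinitely many on which all orbits are dense.
\end{itemize}
\end{theorem}

For $n=2,3$ this is \cite[Theorem 2]{Zh}. The case $n\ge4$ was left open
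there, and confirms for equation \eqref{e1} the conjecture made in that
paper.

The only earlier proof of Theorem \ref{t1} that we know is the original
one. It uses Darboux first integrals, results of \cite{AGP} on complex
vector fields, the critical set of a pair of first integrals, and the
Liouville integrability theorem. We need none of these. One linear
equation gives all the planar phase portraits, one exponential law gives
the limits of the orbits, and the tori are found by cutting plane ovals
with a line.

Several ingredients do come from \cite{Zh}: the normalization of $a$, the
passage to a complex equation on invariant planes, the first integral
$q_2^2+q_3^2$, and the sets $\Pi$, $Z$, $\Sigma$. Moreover, our function
$W$ satisfies $W^2=1-c/H$, where $H$ is Zhang's function, and \eqref{e2}
below is a linear form of his equation for $\dot H$. We prove again
whatever we use. The substitution \eqref{e3} is the classical one for
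Bernoulli equations, and the resulting planar portraits are instances of a
well--known theory \cite{AGP,BD}. Reduction by a rotational symmetry is
standard in mechanics \cite{AM}.

Section \ref{s2} contains the exponential law and the planar portraits.
The theorems are proved in Section \ref{s3}, and the appendix gives the
example mentioned above.

\section{Basic preliminaries}\label{s2}

Write $m=n-1$ and $f(q)=q(c-q^m)$. We use two standard facts on
quaternions: $\re(pq)=\re(qp)$, and every $q$ equals $uzu^{-1}$ with
$|u|=1$ and $z=\re q+i|\im q|\in\C$. The change of variables
$q\mapsto uqu^{-1}$ preserves $P$ and replaces $a$ by $uau^{-1}$ in
\eqref{e1}. So we assume from now on that $a\in\C$.

\subsection{The exponential law}
Define a continuous function $W:\HH\to[0,\infty]$ by
\[
W(q)=|cq^{-m}-1|=\frac{|c-q^m|}{|q|^m}.
\]
It is unchanged by $q\mapsto uqu^{-1}$. The sets $W=0$, $W=1$ and
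$W=\infty$ are the set of roots, $P$ and the origin, respectively. Since
$W\to1$ as $q\to\infty$, the sets $\{W\le r\}$ with $r<1$ and
$\{W\ge r\}$ with $r>1$ are compact.

Along a nonconstant solution put $p=c-q^m$, so that $\dot q=aqp$. As $p$
and $q$ commute,
\begin{align*}
\frac{d}{dt}\log|q|&=\re(\dot q\,q^{-1})=c\re a-\re(aq^m),\\
\frac{d}{dt}\log|p|&=\re(\dot p\,p^{-1})
=-\sum_{k=0}^{m-1}\re(q^kaq^{m-k})=-m\re(aq^m).
\end{align*}
Subtracting $m$ times the first line from the second gives
\begin{equation}\label{e2}
W(q(t))=W(q(0))\,e^{-\lambda t},\qquad \lambda=mc\re a.
\end{equation}

\subsection{The complex plane}
The plane $\C$ is invariant, and on it
\begin{equation}\label{e3}
w=cz^{-m}-1\quad\text{transforms}\quad \dot z=af(z)
\quad\text{into}\quad \dot w=-mca\,w.
\end{equation}
The map $z\mapsto w$ is an $m$--sheeted covering of $\C\setminus\{-1\}$
by $\C\setminus\{0\}$. The values $w=0,\infty,-1$ correspond to the $m$
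complex roots, the origin and infinity, respectively. Lifting the orbits
of the linear equation gives two portraits.

\smallskip\noindent
(I) \emph{$\re a\neq0$.} The nonconstant $w$--orbits are rays or spirals
joining $0$ to $\infty$. Exactly one passes through $-1$, which cuts it
into two arcs on which $|w|\ne1$. Each of these arcs, and each of the
other rays or spirals, has $m$ lifts. Hence exactly $m$ orbits join the
origin to infinity, exactly one joins each root to infinity, and none of
these meets $P$. All other nonconstant orbits join the origin to a root.

\smallskip\noindent
(II) \emph{$\re a=0$.} The nonconstant $w$--orbits are the circles
$|w|=r$, all of period $2\pi/(m|ca|)$. The disc $|w|<1$ omits $-1$, so it
lifts to $m$ discs, each filled with orbits of this period around a root.
A circle with $r>1$ winds once around $-1$, so it lifts to one orbit
around the origin, of period $2\pi/|ca|$. The unit circle without $-1$
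lifts to $m$ orbits tending to infinity at both ends.

\section{Proof of the main results}\label{s3}

\subsection{Proof of Theorem \ref{t1}}
\emph{Statement $(a)$.} Each plane containing $\R$ is a subfield
isomorphic to $\C$, and it contains $a$ and $c$. It is therefore
invariant, and its portrait is (I).

\smallskip\noindent
\emph{Statement $(b)$.} Reversing time if necessary, let $\lambda>0$.
Consider a nonconstant solution.

If $W(q(0))\le1$, then by \eqref{e2} the solution enters and stays in a
compact set $\{W\le r\}$ with $r<1$. So it exists and is bounded for
$t\ge0$, and
\[
|\dot q|=|a|\,|q|^n\,W(q)=O(e^{-\lambda t}).
\]
Thus $q(t)$ converges as $t\to+\infty$. The limit has $W=0$, so it is a
root. If $W(q(0))\ge1$, the solution likewise exists for all $t\le0$, and
as $t\to-\infty$ we have $W\to\infty$, that is, $q(t)\to0$.

Both conclusions apply when $q(0)\in P$. By \eqref{e2} the orbit then
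crosses $P$ transversally, and only at $t=0$. This gives $(b_1)$.

One of the two conclusions applies to any point of a region $U$, and the
corresponding half--orbit and its limit avoid $P$. So $U$ contains a
singularity $s$. It then contains the connected set
$\{usu^{-1}:|u|=1\}$, on which $W$ is constant, and hence a singularity
in $\C$. By (I), an orbit avoiding $P$ joins the latter to infinity. This
gives $(b_2)$.

\smallskip\noindent
\emph{Statement $(c)$.} Rescale time so that $a=i$. Define real
polynomials $A$ and $B$ in $x$ and $v^2$ by
\[
f(x+iv)=A+iBv.
\]
Write $q=x+yi+\xi j$ with $x,y\in\R$ and $\xi\in\C$, and put
$v=|\im q|=\sqrt{y^2+|\xi|^2}$. Then $f(q)=A+B(yi+\xi j)$, and
\eqref{e1} reads
\begin{equation}\label{e4}
\dot x=-By,\qquad \dot y=A,\qquad \dot\xi=iB\xi.
\end{equation}
So $\rho=|\xi|$ is constant along orbits, and by \eqref{e2} so is $W$.
For fixed $\rho$ the first two equations form a planar system, which we
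call the \emph{reduced system}.

The set $P=\{W=1\}$ is invariant and contains no singularity. Each of its
orbits lies either in the plane $\C$ or in a variety
$P\cap\{|\xi|^2=\rho^2\}$ with $\rho>0$. This variety is the product of a
circle and the zero set of a polynomial in $(x,y)$. That zero set is a
curve, because the leading form $2\re(x+iy)^m$ takes both signs. This
gives $(c_1)$.

For $(c_2)$ let $\Pi=\C$, whose portrait is (II). Let $Z$ be the set of
nonreal roots. It is the union of the spheres $\{u\zeta u^{-1}:|u|=1\}$
over the nonreal roots $\zeta\in\C$. Let
\[
\Sigma=\{y=0,\ A=0\},
\]
the surface obtained by rotating the plane curve $\re f=0$ about the real
axis. By \eqref{e4}, on $\Sigma$ the coordinates $x,y$ are constant and
$\xi$ rotates uniformly. So every orbit in $\Sigma$ is a circle or a
point. At the origin $A=0$ and $A_x=B=c\ne0$. Hence near the origin
$\Sigma$ is a graph over the $\xi$--plane, on which the origin is a
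center.

It remains to construct the tori. Every point outside $P\cup\Pi\cup Z$
lies in an invariant set
\[
M=\{W=r,\ |\xi|=\rho\},\qquad 0<r<\infty,\quad r\ne1,\quad \rho>0.
\]
By (II), the algebraic curve $C_r=\{z\in\C:W(z)=r\}$ is a finite union of
disjoint closed orbits, which we call ovals. Since $W(q)=W(x+iv)$,
\begin{equation}\label{e5}
\begin{gathered}
M=\Gamma\times\{|\xi|=\rho\},\\
\Gamma=\bigl\{\bigl(x,\pm\sqrt{v^2-\rho^2}\,\bigr):
x+iv\in C_r,\ v\ge\rho\bigr\}.
\end{gathered}
\end{equation}
In words, \emph{$\Gamma$ consists of two copies of the part of $C_r$ on
or above the line $\ell=\{v=\rho\}$, glued along $\ell$.}

Being compact and algebraic, $C_r$ meets $\ell$ in finitely many points.
So the closure of a component of $C_r\cap\{v>\rho\}$ is either an arc
with its two ends on $\ell$, or a whole oval. The two copies of such an
arc form one Jordan curve, and the two copies of such an oval are two
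Jordan curves. Our tori are the products $J\times\{|\xi|=\rho\}$, where
$J$ is any of these Jordan curves.

We check that they have the stated properties. The tangent vector of
$C_r$ is $if=-Bv+iA$, which is horizontal exactly when $A=0$. Thus
$M\cap\Sigma$ corresponds exactly to the tangencies of $C_r$ with $\ell$,
and these give singularities of the reduced system. Let $\Gamma'$ be
$\Gamma$ without these points. It is invariant, and it is an analytic
one--dimensional manifold. The latter is clear where $y\ne0$; at a
transversal crossing of $\ell$, the oval is a graph $x=g(v)$ and $\Gamma$
is the graph $x=g(\sqrt{y^2+\rho^2})$.

By construction each point of $\Gamma'$ lies on exactly one curve $J$,
together with a neighbourhood in $\Gamma'$. So $J$ is a union of
components of $\Gamma'$ and of singularities, and is invariant. It follows
that the tori are invariant, that each point of $M\setminus\Sigma$ lies on
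exactly one of them, and that those disjoint from $\Sigma$ are analytic.

Finally, on $\ell$ the function $A$ is a polynomial in $x$ of degree $n$.
So for each $\rho$ a tangency occurs for at most $n$ values of $r$, and
the corresponding curves $\Gamma$ have zero area. By Fubini's theorem the
tori meeting $\Sigma$ lie in a null set. As $P\cup\Pi\cup Z\cup\Sigma$ is
also null, the proof is complete. \qed

\subsection{Proof of Theorem \ref{t2}}
We keep the notation above. A singularity of the reduced system has
$A=y=0$ or $A=B=0$, so it corresponds to points of $\Sigma$ or to roots.
Hence for a torus disjoint from $\Sigma$, the curve $J$ is a periodic
orbit of the reduced system, say of period $T$. By \eqref{e4} the
time--$T$ map fixes $(x,y)$ and multiplies $\xi$ by $e^{2\pi i\nu}$, where
\[
\nu=\frac1{2\pi}\int_0^TB\,dt.
\]
All orbits on the torus are periodic if $\nu$ is rational, and all are
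dense otherwise.

\smallskip\noindent
\emph{Statement $(a)$.} For $n=2$ the curve $C_r=\{|c-z|=r|z|\}$ is a
circle with a real center $x_0$ and some radius $R$. A torus occurs only
for $\rho<R$. Then there is no tangency, and by \eqref{e5} $J$ is the
circle $(x-x_0)^2+y^2=R^2-\rho^2$. If $\varphi$ is the polar angle on
$J$, then $\dot x=-y\dot\varphi$. Comparison with \eqref{e4} gives
$\dot\varphi=B$ for $y\ne0$, and so on all of $J$ by continuity. Hence
$\nu=\pm1$.

\smallskip\noindent
\emph{Statement $(b)$.} Near the origin $\Sigma$ is a graph $x=x(\rho)$
with $x(\rho)=O(\rho^2)$. At $(x(\rho),0)$ the reduced system has linear
part
\[
\begin{pmatrix}0&-B\\ A_x&0\end{pmatrix},
\qquad\text{where } A_x,B\to c \text{ as }\rho\to0.
\]
The system is reversible under $(y,t)\mapsto(-y,-t)$, so this point is a
nondegenerate center for small $\rho>0$. For small $\varepsilon>0$ the
closed orbit through $(x(\rho)+\varepsilon,0)$ has $1<W<\infty$, so it is
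one of the curves $J$. Its period is continuous in $(\rho,\varepsilon)$
and tends to $2\pi/\sqrt{A_xB}$ as $\varepsilon\to0$. Therefore
$\nu(\rho,\varepsilon)$ is continuous, and
\[
\lim_{\varepsilon\to0}\nu(\rho,\varepsilon)^2=\mu(\rho):=
\frac{B}{A_x}\bigg|_{x=x(\rho),\ v=\rho}.
\]

We claim that $\mu$ is not constant. As $\mu(\rho)\to1$ when $\rho\to0$,
it suffices to show that
\[
D(x,v)=B-A_x=n\re(x+iv)^m-v^{-1}\im(x+iv)^n
\]
is nonzero at $(x(\rho),\rho)$ for small $\rho>0$. If $n$ is odd, then $A$
vanishes at $x=0$, so $x(\rho)=0$, and $D(0,\rho)=m(i\rho)^m\ne0$. If $n$
is even, then $A=-(i\rho)^n\neq0$ at $(x,v)=(0,\rho)$, so
$0\neq x(\rho)/\rho\to0$. Now $D$ is a homogeneous polynomial, and it is
nonzero because the coefficient of $x^{n-3}v^2$ is $-2\binom n3$. Hence
$D(x(\rho)/\rho,1)\ne0$ for small $\rho$, and the claim follows.

Choose small $0<\rho_1<\rho_2$ with $\mu(\rho_1)\ne\mu(\rho_2)$. For a
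sufficiently small fixed $\varepsilon$, the continuous function
$\nu(\cdot,\varepsilon)$ is defined on $[\rho_1,\rho_2]$ and has different
values at the endpoints. So it takes infinitely many rational and
infinitely many irrational values. Different values of $\rho$ give
different tori, and the theorem follows. \qed

\section{Appendix: tori meeting $\Sigma$}

The following example is not used in the proofs. It shows that the pieces
in $(c_2)$ cannot in general be made disjoint. Take $n=3$, $c=-1$ and
$a=i$, so that
\[
A=x(3v^2-x^2-1),\qquad B=v^2-3x^2-1.
\]
Let $1/2<\rho^2<1$. At $x=y=0$ we have $A_xB=(3\rho^2-1)(\rho^2-1)<0$, so
this point is a saddle of the reduced system. There
$W=\rho^{-2}-1\in(0,1)$. The orbits of \eqref{e1} over the separatrices
of the saddle thus lie outside $P\cup\Pi\cup Z\cup\Sigma$, but they
accumulate on the periodic orbit $\{x=y=0,\ |\xi|=\rho\}\subset\Sigma$.
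Any invariant torus containing one of them must meet $\Sigma$.

\end{document}
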